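\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\def\IZ{\mathbb{Z}}
\def\IQ{\mathbb{Q}}
\def\IR{\mathbb{R}}
\def\IC{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\Tr{{\rm Tr}}
\def\cG{{\cal G}}
\def\cL{{\cal L}}
\def\cA{{\cal A}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Global Anomalies of Gauged WZW Models\\[2mm] Via Integral Equivariant Cohomology}

\vspace{1.5cm}
{\small\bf Abstract}
\end{center}
We determine, in every even dimension $2m$, the levels at which the WZW term of $SU(N)$ or $U(N)$ can be coupled to arbitrary vector gauge fields of $SU(N)/\IZ_q$ on oriented manifolds. The local anomaly vanishes for these models, but a global one is in general present. It is absent exactly when the level $k$ is a multiple of an explicit integer depending on $N$, $q$ and $m$. For the faithful group $PSU(N)$ and $m\geq 2$ the condition is that $N$ divides $mk$. Necessity is derived in the Cartan model, and sufficiency from Chern classes, Pontryagin powers and Steenrod operations. The same levels are those at which the chiral group $(SU(N)_L\times SU(N)_R)/\IZ_q$ has an integral anomaly class.

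\vspace{2cm}
\newpage

The Wess-Zumino-Witten (WZW) term \cite{WZ,W1} is the part of the chiral Lagrangian that reproduces the anomalies of the quarks, and it also fixes the quantum numbers of the Skyrmion \cite{W2}. Coupling it to gauge fields raises two questions. The local one asks for a gauge invariant differential form. The global one asks whether the exponentiated action is single valued on every gauge bundle.

The local question is well understood. Witten \cite{W3} identified it, in two dimensions, with the existence of a closed equivariant extension of the Cartan form, and this was developed in Refs. \cite{FS,AP}. Garc\'{\i}a-Compe\'an and Paniagua \cite{GP} treated four dimensions. They obtained the triangle anomaly condition from the Cartan model and the gauged action from the Weil model. Later the method was applied to non-compact groups \cite{GPU}. These results use real coefficients, so they do not distinguish $SU(N)$ from its quotients by central subgroups.

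For the global question, the two-dimensional theory is due to Gaw\c{e}dzki, Suszek and Waldorf \cite{GSW}, and the anomalous levels were classified in Ref. \cite{FGT}. In that dimension a simply connected target has no global anomaly under vector gauging. The global definition of the four-dimensional term is studied in Refs. \cite{Freed,LOT}, and the faithful flavor group of QCD and its anomalies in Ref. \cite{Tanizaki}. In any dimension, Yonekura \cite{Yonekura} constructs a gauged WZW term from a given invertible anomaly theory. As far as we know, the allowed levels for the quotient groups have not been determined in general dimension.

In this paper we determine them for the targets $SU(N)$ and $U(N)$, for every quotient $SU(N)/\IZ_q$ and in every even dimension. Several of our tools come from earlier work. Testing the action on a torus flux and a loop in the maximal torus is the method of \cite{GSW,FGT}. The numbers in eq. (\ref{image}) below are of the kind known from cycles on Severi-Brauer varieties \cite{Karpenko,Baek}. The operation of tensoring with a line bundle is used in the study of $BPU(N)$, see \cite{Gu}, and our map $\Phi$ is a relative form of the Thom-Porteous construction \cite{Fulton}. The main new step is to show that, for the target $SU(N)$, three explicit families of classes account for all the allowed levels.

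Let $G$ be $SU(N)$ or $U(N)$, and let the spacetime $M$ be closed, oriented and of dimension $D=2m$. We take $1\leq m\leq N-1$, since for larger $m$ the Cartan form vanishes. When $g:M\to G$ extends to a manifold ${\bf D}$ bounded by $M$, the WZW term at level $k\in\IZ$ is
\begin{equation}\label{action}
\Gamma_{WZW}=2\pi k\int_{\bf D}g^*\omega,\qquad
\omega=\pm\Big(\frac{i}{2\pi}\Big)^{m+1}\frac{(m!)^2}{(2m+1)!}\,\Tr(g^{-1}dg)^{2m+1}.
\end{equation}
The sign is chosen so that $\omega$ represents the primitive generator $x\in H^{2m+1}(G;\IZ)$, the cohomology suspension of the $(m+1)$-th universal Chern class. In $D=4$ the number of colors is $N_c=2k$ \cite{LOT}. For each divisor $q$ of $N$ we have the chiral group and its diagonal vector subgroup
\begin{equation}
\cG_q=\big(SU(N)_L\times SU(N)_R\big)/\IZ_q,\qquad H_q=SU(N)/\IZ_q,
\end{equation}
which act by $g\mapsto g_L\,g\,g_R^{-1}$. The action is faithful for $q=N$. In $D=4$ the anomaly cancelation condition of Ref. \cite{GP} is
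\begin{equation}\label{Dabc}
D_{abc}=\Tr(\{T_{a,L},T_{b,L}\}T_{c,L})-\Tr(\{T_{a,R},T_{b,R}\}T_{c,R})=0 .
\end{equation}
For $H_q$ we have $T_{a,L}=T_{a,R}$, so (\ref{Dabc}) and its analogues in other dimensions hold identically.

We say that the term (\ref{action}) {\it can be gauged} by a compact group $H$ if $kx$ lies in the image of $H^{2m+1}_H(G;\IZ)\to H^{2m+1}(G;\IZ)$. In that case $k\omega$ has a closed equivariant extension $\widetilde\omega$ with integral class. By Theorem 1.1 of \cite{Redden} (see also \cite{KT}), such a form is the curvature of a class in equivariant differential cohomology, and this class gives a differential character on the base of any $H$-bundle with a connection $A$ and a field $g$. Its value on $M$ is a gauge invariant phase, defined for all bundles. It equals $\exp(2\pi i\int_{\bf D}\widetilde\omega(g,A))$ whenever the data extend to ${\bf D}$, where $\widetilde\omega(g,A)$ is the Chern-Weil image of $\widetilde\omega$.

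To state the result write $(\ ,\ )$ for the greatest common divisor, with $(N,0)=N$, and define
\begin{eqnarray}
K_U&=&\gcd_{0\leq n\leq m}\ \frac{q^{m-n}N}{(N,n)},\label{KU}\\
K_{SU}&=&\gcd\Big(K_U,\ \frac{q^{m-1}}{(q^{m-1},m)},\ \frac{N}{p_0}\Big).\label{KSU}
\end{eqnarray}
Here $p_0=p$ if $m=p^l+1$ with $l\geq1$ and $p$ a prime dividing $N/q$, and $p_0=1$ otherwise. Put $K=K_U$ for $G=U(N)$ and $K=K_{SU}$ for $G=SU(N)$.

\medskip
\noindent{\bf Theorem.} {\it The following conditions are equivalent.
\begin{itemize}
\item[(a)] $K$ divides $k$.
\item[(b)] The class $kx$ is transgressive for $\cG_q$. That is, if $CG$ is the cone over $G$, the coboundary $k\,\delta x\in H^{2m+2}(CG,G;\IZ)$ extends to $H^{2m+2}_{\cG_q}(CG,G;\IZ)$.
\item[(c)] The WZW term at level $k$ can be gauged by $H_q$.
\item[(d)] The form $k\omega$ has a closed $H_q$-equivariant extension $\widetilde\omega$ such that $\int_{S^1\times M}\widetilde\omega(g,A)$ is an integer whenever $M$ is a product of complex projective spaces, $A$ is a gauge field on $M$ for the diagonal torus of $H_q$, and $g$ is a loop of diagonal matrices depending only on $S^1$.
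\end{itemize}}

Condition (d) only asks the phase to return to its value along a few loops of configurations. So if $K$ does not divide $k$, no choice of the extension $\widetilde\omega$ gives a single valued action.

Some special cases of (\ref{KU}) and (\ref{KSU}) are
\begin{equation}\label{table}
\begin{array}{l|cc}
 & K_{SU} & K_U\\ \hline
D=2 & 1 & q\\
D=4 & q/(q,2) & \big(q^2,\,N/(N,2)\big)\\
q=N,\ D\geq4\ \ & \ N/(N,m)\ & N/(N,m)
\end{array}
\end{equation}
The first line agrees with \cite{GSW,FGT}. For $SU(N)$ in $D=4$ the condition is $q\,|\,N_c$, as one expects from the $N$-ality of the Skyrmion \cite{W2,Tanizaki}. The target $U(N)$ can require more: for $N=9$ and $q=3$ it needs $9\,|\,k$ instead of $3\,|\,k$. In higher dimensions the natural guess $q\,|\,mk$ is not sufficient even for $SU(N)$. In $D=6$ the groups $SU(9)/\IZ_3$, $SU(8)/\IZ_2$ and $SU(25)/\IZ_5$ have $K_{SU}=3$, $4$ and $25$. The last entry of (\ref{KSU}) matters already for $SU(4)/\IZ_2$ in $D=6$, where it lowers $K_{SU}$ from $4$ to $2$.

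\medskip
We will prove (d)$\Rightarrow$(a) first and then (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d). Both parts use the equivariant cohomology of $\CP^{N-1}$, which we now describe. Let $B=BH_q$ and let $\pi:P\to B$ be the associated bundle with fiber $\CP^{N-1}$. If $\ell$ is the tautological line bundle, then $\IZ_q$ acts trivially on $\ell^{\otimes q}$ and on ${\rm Hom}(\ell,\IC^N)$, so both descend to $P$. Let $y$ be the first Chern class of the former and $c_n$ the Chern classes of the latter. They satisfy $c_N=0$ and $e=0$, where
\begin{equation}
e=c_1+(N/q)\,y .
\end{equation}
The stabilizer of a line in $H_q$ is isomorphic to the group of pairs $(V,\zeta)\in U(N-1)\times U(1)$ with $\zeta^{N/q}\det V=1$, through its action on ${\rm Hom}(\ell,\ell^\perp)$ and $\ell^{\otimes q}$. Hence $P$ fibers over $BU(1)$ with fiber $BSU(N-1)$, and the Leray-Hirsch theorem gives $H^*(P;\IZ)=\IZ[y,c_2,\dots,c_{N-1}]$.

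Let $R'=\IZ[y,c_1,\dots,c_N]$, with $c_n$ regarded as the elementary symmetric functions of variables $u_1,\dots,u_N$, and let $R=R'/(e)$. We grade these rings by weight, which is half of the cohomological degree. Then $R$ coincides with $H^*(P;\IZ)$ in weights less than $N$. Define ring homomorphisms $\varphi_s:R'\to R'[s]$ and $\varepsilon:R'\to\IZ[h]$ by
\begin{equation}\label{maps}
\varphi_s:\ y\mapsto y+qs,\ \ u_j\mapsto u_j-s,\qquad\quad
\varepsilon:\ y\mapsto qh,\ \ u_j\mapsto -h .
\end{equation}
Since $\varphi_se=e$ and $\varepsilon(e)=0$, both descend to $R$, and $\varepsilon$ turns $\varphi_s$ into the shift $h\mapsto h+s$. In weights less than $N$ the map $\varepsilon$ is the restriction to the fiber $\CP^{N-1}$, with $h=c_1(\ell)$. If $K_U(j)$ denotes (\ref{KU}) with $j$ in place of $m$, the part of $R$ of weight $j\leq N$ satisfies
\begin{equation}\label{image}
\varepsilon(R_j)=K_U(j)\,\IZ\,h^j .
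\end{equation}
To prove this it is enough to show that the ring generated by the $\varepsilon(c_n)=\binom Nn(-h)^n$ is spanned in weight $n$ by $Nh^n/(N,n)$. Since $n\binom Nn=N\binom{N-1}{n-1}$, it is contained in the ring of integer polynomials with derivative divisible by $N$. This gives one inclusion. For the other, let $v$ be the valuation at a prime $p$ and $a=v(N)$. By Lucas' theorem $\binom{N-1}{n-1}$ is prime to $p$ for $1\leq n\leq p^a$, so $\binom Nn$ has valuation $a-v(n)$ in this range. For $n=n_0+n_1p^a$ with $0\leq n_0<p^a$, the coefficient of $\varepsilon(c_{n_0}c_{p^a}^{n_1})$ then has the same valuation as $N/(N,n)$. This proves (\ref{image}).

Now let $T$ be the diagonal torus of $H_q$ and let $t_1,\dots,t_N\in H^2(BT;\IQ)$, with $\sum t_j=0$, be the weights of $\IC^N$. Restriction to the $j$-th coordinate line $\ell_j$ sends a class $f$ on $P$ to the polynomial $f_j$ obtained by setting $y=qt_j$ and $u_i=t_i-t_j$. The characters of $T$ are generated by $y=qt_1$ and $u_i=t_i-t_1$, with the only relations $u_1=0$ and $e=0$. In these variables
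\begin{equation}\label{Lambda}
\Lambda:=H^*(BT;\IZ)=\IZ[y,u_2,\dots,u_{N-1}],\qquad f_2=(\varphi_sf)_1\big|_{s=u_2}.
\end{equation}
The ring $\IZ[u_2,\dots,u_N]$ is free over its symmetric polynomials, with a basis containing $1,u_2,\dots,u_2^{N-2}$. Adjoining $y$ and dividing by $e$, we see that the same is true of $\Lambda$ as a module over $H^*(P;\IZ)$ through $f\mapsto f_1$.

\medskip
We turn to the proof that (d) implies (a). Let $\Pi_\ell$ be the orthogonal projector on the line $\ell$, and consider the equivariant map $\gamma:[0,1]\times\CP^{N-1}\to G$,
\begin{equation}
\gamma(\sigma,\ell)=e^{2\pi i\sigma\Pi_\ell}\ \ \mbox{for }U(N),\qquad
\gamma(\sigma,\ell)=e^{2\pi i\sigma(\Pi_\ell-1/N)}\ \ \mbox{for }SU(N).
\end{equation}
Each end of the cylinder goes to a central element, where $\widetilde\omega$ restricts to zero because its degree is odd. Therefore $\int_0^1\gamma^*\widetilde\omega$ is a closed equivariant form on $\CP^{N-1}$. It defines a class $f\in R_m\otimes\IR$, and after changing the sign of $f$ if necessary,
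\begin{equation}\label{level}
\varepsilon(f)=k\,h^m .
\end{equation}
Indeed, for $U(N)$ the map $\gamma$ is the clutching function of a bundle on $S^2\times\CP^{N-1}$ with total Chern class $(1+h+\iota)/(1+h)$, where $\iota$ generates $H^2(S^2;\IZ)$. Its component of weight $m+1$ is $\iota(-h)^m$, so $\int_0^1\gamma^*\omega$ represents $\pm h^m$. The scalar factor present for $SU(N)$ does not change $\gamma^*\omega$, because $\Tr(g^{-1}dg)^{2m}=0$.

The path $\gamma(\cdot,\ell_j)$ is fixed by $T$, and up to the overall sign the integral of $\widetilde\omega$ along it is $f_j$. For $U(N)$ the first path is a loop. For $SU(N)$ we get a loop by going along the first path and returning along the second. The corresponding periods in (d) are the values of $f_1$, or of $f_1-f_2$, on $M\to BT$. Products of projective spaces span $H_*(BT;\IZ)$, so
\begin{equation}\label{test}
f_1\in\Lambda\ \ \mbox{for }U(N),\qquad f_1-f_2\in\Lambda\ \ \mbox{for }SU(N).
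\end{equation}
For $U(N)$ the freeness of $\Lambda$ gives $f\in R_m$, and then $K_U\,|\,k$ by (\ref{image}) and (\ref{level}).

Consider then $SU(N)$. In two dimensions $K_{SU}=1$ and there is nothing to prove. In four dimensions $f_1$ is $kt_1^2$ plus a symmetric polynomial, so $f_2-f_1=ku_2(u_2+2y/q)$, and (\ref{test}) says that $q\,|\,2k$. In higher dimensions $\widetilde\omega$ is not unique in cohomology, and we have to control all the choices. Let $m\geq2$, so that $N\geq3$, and write $\varphi_sf-f=\sum_{i=1}^ms^if^{(i)}$. Since $u_2$ is one of the polynomial generators of $\Lambda$, eqs. (\ref{Lambda}) and (\ref{test}) give $\sum_iu_2^{i-1}f^{(i)}_1\in\Lambda$. Here $i-1\leq N-2$, so by freeness
\begin{equation}\label{key}
\varphi_sf-f\in R[s].
\end{equation}
Applying $\varepsilon$ we find in particular
\begin{equation}\label{easy}
K_U(j)\ \mbox{ divides }\ k\binom mj\qquad (0\leq j<m).
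\end{equation}

Fix a prime $p$ with valuation $v$, and put $a=v(N)$, $b=v(q)$ and $\kappa=v(K_U)$. Note that $\kappa\leq\max(a-v(m),0)\leq a$. We must show that $v(k)\geq v(K_{SU})$. In three cases we get at once $v(k)\geq\kappa$. If $b=0$ then $\kappa=0$. If $a=b$ we use (\ref{easy}) with $j=1$ and $K_U(1)=q$. If $m\geq p^a$ we take for $j$ the remainder of $m$ modulo $p^a$. Then $\binom mj$ is prime to $p$ by Lucas' theorem, and $v(K_U(j))\geq\kappa$, as one sees from (\ref{image}) on multiplying by a power of $c_{p^a}$.

There remains the case $a>b\geq1$, $m<p^a$. Call a real polynomial $p$-integral if its coefficients are rational numbers with denominators prime to $p$. All polynomials below are homogeneous. Lift $f$ to $\hat f\in R'\otimes\IR$. By (\ref{key}),
\begin{equation}
\varphi_s\hat f-\hat f=r(s)+e\,\eta(s),\qquad r\in sR'[s],\quad\eta\in s(R'\otimes\IR)[s].
\end{equation}
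From $\varphi_{s+s'}=\varphi_s\varphi_{s'}$ it follows that $e\,\big(\eta(s+s')-\eta(s)-\varphi_s\eta(s')\big)$ has integer coefficients. Since $e$ is monic in $c_1$, so has the second factor.

Now set every $u_j$ equal to $-z$, keeping $y$ independent. Then $\varphi_s$ acts by $(z,y)\mapsto(z+s,y+qs)$, the element $e$ becomes $\bar e=(N/q)(y-qz)$, and $R'$ is mapped into the ring
\begin{equation}
\cL=\{W(z,y):\ W\mbox{ and }N^{-1}\partial_zW\mbox{ are $p$-integral}\},
\end{equation}
which satisfies $\varphi_s\cL\subset\cL[s]$. Because $m<p^a$, a polynomial $W$ of weight at most $m$ lies in $\cL$ as soon as $W(0,y)$ and $N^{-1}\partial_zW$ are $p$-integral. The images $F(z,y)$ of $\hat f$ and $E(z,y;s)$ of $\eta(s)$ have weights $m$ and $m-1$. They satisfy $F(1,q)=k$ and
\begin{eqnarray}
\varphi_sF-F-\bar e\,E(s)&\in&\cL[s],\label{c1}\\
E(s+s')-E(s)-\varphi_sE(s')&\in&\cL[s,s'].\label{c2}
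\end{eqnarray}
These three properties are preserved by two moves. The first adds to $E$ an element of $s\cL[s]$. The second replaces $(F,E)$ by $(F-\bar eJ,\ E-\varphi_sJ+J)$, where $J(z,y)$ is any real polynomial of weight $m-1$. We use them to bring $E$ to a normal form.

We begin by removing the dependence of $E$ on $z$. By (\ref{c2}), the polynomial $Z=N^{-1}\partial_zE$ is such that
$$
Z(z,y;s+s')-Z(z,y;s)-Z(z+s,y+qs;s')
$$
is $p$-integral. Substitute $(0,y-qz,z,s)$ for $(z,y,s,s')$. The result says that $\varphi_sJ_0-J_0-Z(s)$ is $p$-integral, where $J_0(z,y)=Z(0,y-qz;z)$. After the second move with $\partial_zJ=NJ_0$, the polynomial $N^{-1}\partial_zE$ is $p$-integral. Then $E-E|_{z=0}\in s\cL[s]$, and by the first move we may assume
\begin{equation}
E=E(y;s)=\sum_{n=1}^{m-1}E_n\,y^{m-1-n}s^n,\qquad E_n\in\IR .
\end{equation}
The second move, with $J$ a multiple of $y^{m-1}$, makes $E_1=0$. The coefficient of $s^is'^j$ in (\ref{c2}), for $i,j\geq1$ and $i+j\leq m-1$, now shows that the number
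\begin{equation}
\binom{i+j}{i}E_{i+j}-q^i\binom{m-1-j}{i}E_j
\end{equation}
is $p$-integral. Suppose that $pE_j$ is $p$-integral for all $j<n$. Since $p\,|\,q$, the numbers $\binom niE_n$ are then $p$-integral for $0<i<n$. The greatest common divisor of these binomial coefficients has valuation one if $n$ is a power of $p$, and zero otherwise. By induction every $pE_n$ is $p$-integral, and so is $E_n$ itself unless $n=p^l$ with $l\geq1$. Using the first move again we reach the normal form
\begin{equation}\label{normal}
E=\sum_{l\geq1,\ p^l<m}E_{p^l}\,y^{m-1-p^l}s^{p^l},\qquad v(E_{p^l})\geq-1 .
\end{equation}

We can now solve for $F$. Put $Y=N^{-1}\partial_zF$. Since $\partial_z\bar e=-N$, eq. (\ref{c1}) shows that $\varphi_sY-Y+E(y;s)$ is $p$-integral. Substitute $(0,y-qz,z)$ for $(z,y,s)$. The difference $E(y-qz;z)-E(y;z)$ is $p$-integral by (\ref{normal}) and $p\,|\,q$. Hence $Y(z,y)-Y(0,y-qz)+E(y;z)$ is $p$-integral. Integration in $z$ gives
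\begin{equation}\label{solution}
F=\alpha\,(y-qz)^m+\lambda\,y^m-N\sum_l\frac{E_{p^l}}{p^l+1}\,y^{m-1-p^l}z^{p^l+1}+W,
\end{equation}
with $\alpha,\lambda\in\IR$ and $W\in\cL$. As $E_1=0$, the coefficient of $s$ in (\ref{c1}) shows that $(\partial_z+q\partial_y)F$ is $p$-integral. At $z=0$ this means that $mq\lambda$ is $p$-integral. Evaluating (\ref{solution}) at $(z,y)=(1,q)$ we obtain
\begin{equation}\label{three}
k=\lambda\,q^m-N\sum_l\frac{E_{p^l}}{p^l+1}\,q^{m-1-p^l}+W(1,q).
\end{equation}
The first term has valuation at least $(m-1)b-v(m)$, which is the valuation of the second entry of (\ref{KSU}). Each term of the sum has valuation at least $a\geq\kappa$, unless $m=p^l+1$. In that event $p_0=p$, and the valuation is at least $a-1=v(N/p_0)$. Finally $W(1,q)$ is a $p$-integral combination of $q^m$ and of the numbers $q^{m-n}N/n$ with $1\leq n\leq m$, so its valuation is at least $\kappa$. Thus $v(k)\geq v(K_{SU})$, and (d) implies (a).

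\medskip
The three terms of (\ref{three}) indicate which classes are needed to prove that (a) implies (b). Call $f\in H^{2m}(P;\IQ)$ {\it admissible} if its image in $H^{2m}(P;\IQ/\IZ)$ is pulled back from $B$. Admissible classes form a group. We claim that one of them has $\varepsilon(f)=K_{SU}h^m$, and it is enough to realize each entry of (\ref{KSU}). Integral classes are admissible, and by (\ref{image}) they realize $K_U$.

For the second entry, note that $P$ and $B$ are simply connected. The map $\pi_2(P)\to\pi_2(B)$ is onto, and its kernel is generated by a line in the fiber, on which $y$ has the value $\pm q$. So $y$ modulo $q$ is pulled back from $B$. For every prime $p$ and $r\geq1$, the Pontryagin power is a natural operation
$$
H^{2n}(X;\IZ/p^r)\to H^{2pn}(X;\IZ/p^{r+1})
$$
that sends the reduction of an integral class $\xi$ to the reduction of $\xi^p$ \cite{Thomas}. For $p=2$ it is the Pontryagin square. Let $p\,|\,q$ and write $m=m'p^{v(m)}$. Applying the operation $v(m)$ times to $y^{m'}$ modulo $p^b$, we see that $y^m$ modulo $p^{b+v(m)}$ is pulled back from $B$. Thus $y^m/p^{b+v(m)}$ is admissible. Combining the primes that divide $q$, the class
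\begin{equation}\label{pont}
f=\frac{y^m}{q\,(q^{m-1},m)},\qquad\varepsilon(f)=\frac{q^{m-1}}{(q^{m-1},m)}\,h^m,
\end{equation}
is admissible.

For the third entry, if $p_0=1$ it is a multiple of $K_U$. So let $m=p^l+1$ with $l\geq1$ and $p$ dividing $N/q$. We may assume $p\,|\,q$, since otherwise $K_U$ is prime to $p$ and already divides $N/p$. Let $\tau\in H^4(B;\IQ)$ correspond to $\sum_{i<j}t_it_j$. Then
\begin{equation}
\frac{c_2}{p}=\frac{\pi^*\tau}{p}+\frac{N(N-1)\,(q,2)}{2pq}\cdot\frac{y^2}{q\,(q,2)} .
\end{equation}
The coefficient of the last class is an integer because $pq\,|\,N$, and $pq$ is odd when $q$ is odd. By (\ref{pont}) in weight two, $c_2/p$ reduces modulo $\IZ$ to $\pi^*w$ for some $w\in H^4(B;\IQ/\IZ)$. The map $\pi^*$ is injective on this group: the only differential of the Serre spectral sequence that could reach it starts from $H^1(B;H^2(\CP^{N-1};\IQ/\IZ))=0$. Hence $pw=0$, and $w$ comes from a class with coefficients in $\IZ/p$. The pull-back of that class is $c_2$ modulo $p$, because $H^3(P;\IQ/\IZ)=0$.

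Now let $\psi_n=\sum_ju_j^n\in R$, and let ${\cal P}^i$ be the Steenrod powers, with ${\cal P}^i=Sq^{2i}$ for $p=2$. Since $\psi_1=-(N/q)y$ vanishes modulo $p$, the splitting principle gives
\begin{equation}
{\cal P}^1c_2=\psi_1\psi_p-\psi_{p+1}=-\psi_{p+1},\qquad
{\cal P}^{p^i}\psi_{p^i+1}=\psi_{p^{i+1}+1}\quad(i\geq1)
\end{equation}
modulo $p$. Therefore $\psi_m$ modulo $p$ is pulled back from $B$. The class $\psi_m/p$ is admissible and $\varepsilon(\psi_m/p)=\pm(N/p)h^m$. This proves the claim.

It remains to pass from $\CP^{N-1}$ to $G$. Realize $CG$ as the set of matrices $X=\rho g$ with $0\leq\rho\leq1$ and $g\in G$. Let $\cG_q$ act on $\CP^{N-1}$ through its right projection onto $H_q$, so that the classes above pull back to $\cG_q$-equivariant ones. Let $\IC^N_L$ be the defining representation of the left factor. The bundle ${\rm Hom}(\ell,\IC^N_L)$ over $CG\times\CP^{N-1}$ is $\cG_q$-equivariant. It has the equivariant section $(X,\ell)\mapsto X|_\ell$, which has no zeros on $G\times\CP^{N-1}$. We get a relative equivariant Euler class $\chi$ of degree $2N$. Integration along $\CP^{N-1}$ then defines, for any coefficient group,
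\begin{equation}\label{Phi}
\Phi:H^{j}_{\cG_q}(\CP^{N-1})\to H^{j+2}_{\cG_q}(CG,G),\qquad\Phi(f)=\int_{\CP^{N-1}}\chi\, f .
\end{equation}
This map commutes with changes of coefficients and with restriction of the group. For a class $w$ on $B\cG_q$ it satisfies $\Phi(\pi^*w)=\Phi(1)\,w$.

Without equivariance we have $\Phi(h^m)=\pm\delta x$. To see this, make the same construction for $G$ acting on itself from the left and trivially on $\CP^{N-1}$. The Borel construction of the pair $(CG,G)$ is then $(BG,EG)$, and
\begin{equation}\label{chern}
\Phi(h^m)=\int_{\CP^{N-1}}h^m\sum_{n=0}^Nc_n(\IC^N_L)\,(-h)^{N-n}=\pm\,c_{m+1}(\IC^N_L).
\end{equation}
The restriction of this Chern class to $(CG,G)$ is $\delta x$, by the definition of the cohomology suspension.

Assume now that $K\,|\,k$. For $U(N)$ choose an integral $f$ with $\varepsilon(f)=kh^m$. Then $\pm\Phi(f)$ is the class required in (b). For $SU(N)$ choose an admissible $f$ with $\varepsilon(f)=kh^m$. Since $SU(N)$ is 2-connected, the group $H^2_{\cG_q}(CG,G;\IZ)$ vanishes and $\Phi(1)=0$. The reduction of $f$ modulo $\IZ$ has the form $\pi^*w$, so the reduction of $\Phi(f)$ is $\Phi(1)w=0$. Hence $\Phi(f)$ lifts to an integral class. The lift restricts to $\pm k\,\delta x$, because this holds rationally and $H^*(G;\IZ)$ has no torsion. Thus (a) implies (b).

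Next assume (b). The image of the relative class in the equivariant cohomology of the contractible space $CG$ is a class
\begin{equation}
\cA\in H^{2m+2}(B\cG_q;\IZ),
\end{equation}
which vanishes in $H^{2m+2}_{\cG_q}(G;\IZ)$. Let $H$ be any compact group mapping to $\cG_q$ such that $\cA$ pulls back to zero on $BH$. By the exact sequence of the pair, the relative class is then the coboundary of an element of $H^{2m+1}_H(G;\IZ)$. This element extends $kx$, since $\delta$ is injective on $H^{2m+1}(G;\IZ)$. So the WZW term can be gauged by $H$. The group $H_q$ fixes the identity of $G$, so $H^*(BH_q)\to H^*_{H_q}(G)$ is injective and $\cA$ does vanish on $BH_q$. This proves (c). Given (c), represent the integral extension in the Cartan model. Its leading term is $k\omega+d\beta$ with $\beta$ invariant, and we subtract the equivariant differential of $\beta$. The periods of the resulting $\widetilde\omega$ are values of an integral class, which gives (d). The theorem is proved.

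\medskip
The class $\cA$ has a direct physical meaning. Being integral, it defines a Chern-Simons action in $D+1$ dimensions on all $\cG_q$-bundles \cite{CS}, including those with 't Hooft flux. For $SU(N)$ in $D=4$ its real image is a combination of the third Chern classes of the two factors. It vanishes on the diagonal, so by (\ref{chern}) it equals $\pm k\,(c_3(\IC^N_L)-c_3(\IC^N_R))$. Thus $\cA$ is an integral refinement of the obstruction $D_{abc}$ in (\ref{Dabc}), and its Chern-Simons form is the difference of the left and right five-forms found in \cite{GP}.

It is also worth noting that from six dimensions on the usual gauged action does not reach all the allowed levels. That action comes from the transgression of $\Tr F_A^{m+1}$, which for diagonal fields is proportional to $\Tr(F_A^m\,g^{-1}dg)$. It therefore has $f_1-f_2=k(t_1^m-t_2^m)$, and the term linear in $u_2$ in (\ref{test}) requires $q^{m-1}\,|\,mk$. For $PSU(N)$ in $D=6$ this is $N^2\,|\,3k$, while the theorem needs only $N\,|\,3k$. At the remaining levels one has to add products of characteristic forms of $A$ with lower WZW terms.

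Finally we indicate the limits of the result. It concerns integer levels on oriented manifolds, with actions built from $g$ and $A$ alone. On spin manifolds there are further WZW terms, such as those with odd $N_c$ in four dimensions \cite{Freed,LOT}, and gravitational couplings may also be allowed. We have not classified these, nor have we treated targets other than $SU(N)$ and $U(N)$.

\end{document}
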